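\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\Red}{\mathcal S}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Homomorphisms between Artin groups of type $\tilde A$]{Endomorphisms and homomorphisms of Artin groups of type $\tilde A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the endomorphisms of the Artin groups of types $\tilde A_2$ and $\tilde A_3$, which completes the classification for type $\tilde A_n$, $n\ge2$. For $n\ge4$ and every $m$, we show that the irreducible non-cyclic homomorphisms $A[\tilde A_n]\to A[\tilde A_m]$ all come from cyclic coverings of the annulus. For $n\ge 4$ and $m\le 2n$ we list all the homomorphisms.

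\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F36, secondary: 57K20.

\smallskip\noindent
{\bf Keywords\ \ } Affine Artin groups, endomorphisms, braid groups, reduction systems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Gamma$ be a Coxeter graph with vertex set $S$ and labels $m_{s,t}$. Its \emph{Artin group} $A[\Gamma]$ is generated by $S$, with a relation $sts\cdots=tst\cdots$ between alternating words of length $m_{s,t}$ whenever $m_{s,t}$ is finite. We need two families of graphs: the path $A_n$ with $n$ vertices, and the cycle $\tilde A_n$ with $n+1$ vertices, $n\ge2$. In both, adjacent generators satisfy the braid relation $sts=tst$, and the other pairs commute. We write $\BB_k=A[A_{k-1}]$ for the braid group on $k$ strands.

The endomorphisms of the braid groups are known in every rank, by work of Castel~\cite{Cas}, Chen--Kordek--Margalit~\cite{CKM} and Orevkov~\cite{Ore}. Classifications also exist for type $D_n$ with $n\ge6$~\cite{CP} and for type $B_n$ with $n\ge5$~\cite{PS2}; see~\cite{BMV} for groups of XL-type. As for maps between different ranks, the homomorphisms $\BB_N\to\BB_k$ with $N\ge5$ are listed in~\cite{CKM} for $k\le2N$, and the irreducible ones were recently determined for all $k$ by De~Pool, Huxford, Minahan and Schillewaert~\cite{DHMS}.

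For $A[\tilde A_n]$, the automorphisms were found by Charney--Crisp~\cite{CC}, and the injective endomorphisms by Bell--Margalit~\cite{BM}. Paris and Soroko~\cite{PS} classified all the endomorphisms for $n\ge4$. We extend their theorem in two directions.

First, we treat $n=2$ and $n=3$ (Theorems~\ref{thm:two} and~\ref{thm:three}). As $A[\tilde A_1]$ is free, no case remains. The list of~\cite{PS} is incomplete in these two ranks: there are infinitely many further endomorphisms, even after fixing the action on the abelianization and working up to automorphisms (Proposition~\ref{prop:inf}).

Second, we let the rank of the target vary. For $n\ge4$ and arbitrary $m$, an irreducible non-cyclic homomorphism $A[\tilde A_n]\to A[\tilde A_m]$ exists exactly when $n+1$ divides $m+1$, and it is then unique up to an automorphism of the target (Theorem~\ref{thm:irr}). This is the affine counterpart of the theorem of~\cite{DHMS}. Its proof uses that preprint, on which none of our other theorems depends. For $m\le2n$ we also describe the reducible homomorphisms (Theorem~\ref{thm:range}). We do not know whether Theorem~\ref{thm:irr} holds for $n=2,3$ and all $m$, and we do not classify the reducible homomorphisms for $m>2n$.

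The results are stated in Section~\ref{sec2}. Section~\ref{sec3} collects the tools, and Section~\ref{sec4} gives the proofs.

\section{Definitions and statements}\label{sec2}

The standard generators are $s_1,\dots,s_{k-1}$ for $\BB_k$ and $t_0,\dots,t_n$ for $A[\tilde A_n]$, the latter indexed modulo $n+1$. A homomorphism from one of these groups is \emph{cyclic} if its image is cyclic. Two commuting elements which satisfy the braid relation are equal. So a homomorphism with abelian image takes the same value on all the generators, and is cyclic.

Following~\cite{PS}, let $\Aut^*(\tilde A_n)$ be the finite group generated by the automorphisms
\[
\zeta\colon t_i\mapsto t_{i+1},\qquad \eta\colon t_i\mapsto t_{n-i},\qquad \mu\colon t_i\mapsto t_i^{-1}.
\]
Two homomorphisms $\varphi,\varphi'$ with target $A[\tilde A_n]$ are \emph{equivalent} if $\varphi'=\conj_g\circ\psi\circ\varphi$ for some $g\in A[\tilde A_n]$ and $\psi\in\Aut^*(\tilde A_n)$. Here $\conj_g(h)=ghg^{-1}$.

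For $k\le n+1$, let $G_k=\langle t_1,\dots,t_{k-1}\rangle\simeq\BB_k$, and let $\Delta_k$ be its Garside element. Put
\[
v_0=t_1\cdots t_{n-1}\,t_n\,t_{n-1}^{-1}\cdots t_1^{-1},\qquad
v_1=t_1^{-1}\cdots t_{n-1}^{-1}\,t_n\,t_{n-1}\cdots t_1 .
\]
For $p\in\Z$, the endomorphisms $\alpha_p,\beta_p$ of $A[\tilde A_n]$ both send $t_i$ to $t_i\Delta_{n+1}^{2p}$ for $1\le i\le n$. They send $t_0$ to $v_0\Delta_{n+1}^{2p}$ and to $v_1\Delta_{n+1}^{2p}$, respectively. The theorem of Paris and Soroko says that, for $n\ge4$, every non-cyclic endomorphism is equivalent to the identity, to some $\alpha_p$, or to some $\beta_p$.

Most of the new endomorphisms factor through $\BB_3$. We use the presentation
\[
\BB_3=\langle\Delta,\delta\mid\Delta^2=\delta^3\rangle,\qquad \Delta=s_1s_2s_1,\quad\delta=s_1s_2 .
\]
The elements $\delta_3=t_1t_2$ and $\delta_4=t_1^2t_2t_3$ satisfy $\delta_k^3=\Delta_k^2$. So, for $k\in\{3,4\}$, $g\in G_k$ and $p\in\Z$, there is a homomorphism
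\[
\chi^k_{g,p}\colon\BB_3\to G_k,\qquad \Delta\mapsto\Delta_k^{6p+1},\quad \delta\mapsto g\,\delta_k^{6p+1}g^{-1}
\]
(compare~\cite[Propositions 1.8 and 1.9]{Ore}). Let $\pi_1,\dots,\pi_5\colon A[\tilde A_2]\to\BB_3$ be the epimorphisms which send $(t_0,t_1,t_2)$, respectively, to
\[
(s_1s_2s_1^{-1},s_1,s_2),\quad (s_1^{-1}s_2s_1,s_1,s_2),\quad (s_1,s_1,s_2),\quad (s_2,s_1,s_2),\quad (s_2,s_1,s_1).
\]

\begin{thm}\label{thm:two}
Every endomorphism of $A[\tilde A_2]$ is equivalent to one of the following.
\begin{itemize}
\item[(1)] A cyclic endomorphism.
\item[(2)] The identity.
\item[(3)] $\chi^3_{g,p}\circ\pi_j$, with $g\in G_3$, $p\in\Z$ and $1\le j\le5$.
\end{itemize}
\end{thm}

Now let $n=3$. Define $\theta\colon A[\tilde A_3]\to\BB_3$ by $t_1,t_3\mapsto s_1$ and $t_0,t_2\mapsto s_2$. Define an endomorphism $\gamma_p$ by
\[
\gamma_p(t_i)=t_i\Delta_4^{2p}\quad(1\le i\le3),\qquad \gamma_p(t_0)=t_2\Delta_4^{2p}.
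\]
If $c\in A[\tilde A_3]$ centralizes $G_3$, let $\chi^3_{g,p,c}\colon\BB_3\to A[\tilde A_3]$ be given by $s_i\mapsto\chi^3_{g,p}(s_i)\,c$.

\begin{thm}\label{thm:three}
Every endomorphism of $A[\tilde A_3]$ is equivalent to one of the following, with $p\in\Z$.
\begin{itemize}
\item[(1)] A cyclic endomorphism.
\item[(2)] The identity.
\item[(3)] $\alpha_p$ or $\beta_p$.
\item[(4)] $\gamma_p$ or $\gamma_p\circ\zeta$.
\item[(5)] $\chi^4_{g,p}\circ\theta$, with $g\in G_4$.
\item[(6)] $\chi^3_{g,p,c}\circ\theta$, with $g\in G_3$ and $c$ in the centralizer of $G_3$.
\end{itemize}
\end{thm}

The parameter $g$ cannot be dispensed with.

\begin{prop}\label{prop:inf}
Let $\pi=\pi_1$ if $n=2$, and $\pi=\theta$ if $n=3$. For $j\ge1$ let $\varphi_j=\chi^3_{t_1^j,0}\circ\pi$. Each $\varphi_j$ induces the identity on the abelianization of $A[\tilde A_n]$. If $\varphi_j=\psi\circ\varphi_{j'}\circ\psi'$ for some automorphisms $\psi,\psi'$, then $j=j'$.
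\end{prop}

The remaining statements use a geometric model. Let $\D=\{z\in\mathbb C:|z|\le2\}$. We mark the origin, called the \emph{pole}, and the $(n+1)$-st roots of unity $p_0,\dots,p_n$ (in cyclic order), called the \emph{ordinary points}. Let $a_i$ be the arc of the unit circle from $p_{i-1}$ to $p_i$, and write $H_b$ for the half-twist along an arc $b$. Then $t_i\mapsto H_{a_i}$ embeds $A[\tilde A_n]$ in the mapping class group of $\D$ (Proposition~\ref{prop:KP}).

A simple closed curve is \emph{generic} if it surrounds at least two marked points, but not all of them. A homomorphism to the mapping class group of a marked disk is \emph{reducible} if its image preserves, up to isotopy, a non-empty family of disjoint generic curves. Otherwise it is \emph{irreducible}.

If $m+1=k(n+1)$, lifting through the covering $z\mapsto z^k$ gives the homomorphism
\[
\kappa_k\colon A[\tilde A_n]\to A[\tilde A_m],\qquad \kappa_k(t_i)=t_i\,t_{i+(n+1)}\cdots t_{i+(k-1)(n+1)} .
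\]
It is an instance of the foldings studied by Crisp~\cite{Cri}, and $\kappa_1$ is the identity.

\begin{thm}\label{thm:irr}
Let $n\ge4$ and $m\ge2$. A homomorphism $\varphi\colon A[\tilde A_n]\to A[\tilde A_m]$ is irreducible and non-cyclic if and only if $m+1=k(n+1)$ for some $k\ge1$ and $\varphi$ is equivalent to $\kappa_k$.
\end{thm}

By a \emph{polygon} we mean an embedded circle made of arcs joining ordinary points, with no marked point in the interior of an arc.

\begin{thm}\label{thm:range}
Let $n\ge4$ and $2\le m\le2n$. The non-cyclic homomorphisms $A[\tilde A_n]\to A[\tilde A_m]$ are exactly the maps
\[
t_i\longmapsto H_{b_i}^{\varepsilon}\,c\qquad(0\le i\le n),
\]
where $b_0,\dots,b_n$ are the consecutive sides of a polygon in the model of $A[\tilde A_m]$, $\varepsilon=\pm1$, and $c\in A[\tilde A_m]$ commutes with every $H_{b_i}$. In particular, there are none if $m<n$.
\end{thm}

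The bound $m\le2n$ is optimal. Indeed, for $m=2n+1$ the element $\kappa_2(t_1t_2^{-1})$ moves six marked points, whereas $H_{b_1}^\varepsilon H_{b_2}^{-\varepsilon}$ moves three.

\begin{corl}\label{cor}
Let $n\in\{2,3\}$. For an endomorphism $\varphi$ of $A[\tilde A_n]$, the following conditions are equivalent: $\varphi$ is injective; $\varphi$ is surjective; $\varphi$ is irreducible and non-cyclic; $\varphi$ is equivalent to the identity.
\end{corl}

\begin{proof}
The identity has all four properties; its irreducibility is checked at the start of the proof of Theorem~\ref{thm:irr}, by an argument valid for $n\ge2$. A cyclic endomorphism has none. Every other endomorphism in Theorems~\ref{thm:two} and~\ref{thm:three} has its image in the centralizer of $\Delta_3^2$ or of $\Delta_4^2$, which are Dehn twists along generic curves. So it is reducible, hence not surjective. It also identifies two generators, or identifies $t_0$ with $v_0$ or $v_1$, so it is not injective.
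\end{proof}

The assertions on injectivity and surjectivity were known (see~\cite{CC,BM} and the discussion in~\cite[Section 2]{PS}). The corollary shows that Theorem~\ref{thm:irr} also holds for $m=n\in\{2,3\}$.

\section{Preliminaries}\label{sec3}

\subsection{The annular model}

We identify $\BB_k$ with the mapping class group of a disk with $k$ marked points, and we denote the boundary twist by $T$. Curves, arcs and subdisks are taken up to isotopy. When several occur together, we represent the curves and arcs by geodesics of a hyperbolic metric on the complement of the marked points. Two curves \emph{cross} if their geometric intersection number is non-zero. A \emph{subdisk} is a disk bounded by a generic curve, and its \emph{size} is its number of marked points. A subdisk of $\D$ is \emph{free} if it does not contain the pole.

Let $\MM_n\subset\BB_{n+2}$ be the stabilizer of the pole. Let $w\colon\MM_n\to\Z$ be the total winding number of the ordinary points around the pole. Then $w(T)=n+1$, and $w$ vanishes on the mapping classes supported in a union of disjoint free subdisks. Let $\rho\in\MM_n$ be the class which turns the unit disk through the angle $2\pi/(n+1)$.

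\begin{prop}[Kent--Peifer~\cite{KP}; see also {\cite[Section 3]{PS}}]\label{prop:KP}
The map $t_i\mapsto H_{a_i}$ is an isomorphism from $A[\tilde A_n]$ onto $\Ker(w)$. We have $\MM_n=\Ker(w)\rtimes\langle\rho\rangle$, and $\rho$ acts on $\Ker(w)$ as $\zeta$.
\end{prop}

So conjugating a homomorphism by an element of $\MM_n$ gives an equivalent one. Collapse $\partial\D$ to a point $\infty$. On the resulting sphere, $\zeta$, $\eta$ and $\mu$ are induced by a rotation, by a half-turn exchanging $0$ and $\infty$, and by the reflection in the unit circle. Hence equivalence preserves irreducibility. The elements $v_0,v_1$ are the half-twists along the two arcs from $p_0$ to $p_n$ which run parallel to $a_1\cup\dots\cup a_n$, one on each side.

\begin{lem}[{\cite[Proposition 3.5]{PS}}]\label{lem:half}
Let $b,b'$ be distinct arcs joining marked points of a disk. Then $H_b$ and $H_{b'}$ commute if and only if $b\cap b'=\varnothing$. They satisfy the braid relation if and only if $b\cap b'$ consists of a single common endpoint.
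\end{lem}

\begin{lem}\label{lem:poly}
Let $b_0,\dots,b_n$ be the consecutive sides of a polygon which passes through all $n+1$ ordinary points and surrounds the pole, and let $\varepsilon=\pm1$. Then $t_i\mapsto H_{b_i}^\varepsilon$ is an automorphism of $A[\tilde A_n]$ equivalent to the identity.
\end{lem}

\begin{proof}
By the Schoenflies theorem, some $f\in\MM_n$ carries the unit circle to the polygon. Then $i\mapsto j$, where $b_i=f(a_j)$, is a symmetry of the graph $\tilde A_n$. So the map is $\conj_f$ composed with an element of $\Aut^*(\tilde A_n)$.
\end{proof}

\subsection{Reduction systems}

For $f\in\BB_k$, let $\Red(f)$ be the canonical reduction system of $f$. It consists of the generic curves $C$ with finite $f$-orbit such that every curve crossing $C$ has infinite $f$-orbit. We call $f$ \emph{periodic} if $f^d\in\langle T\rangle$ for some $d\ge1$. We use the following standard facts; see~\cite{BLM,FM} for the first two.

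\begin{itemize}
\item[(R1)] The curves of $\Red(f)$ are disjoint, and $\Red(gfg^{-1})=g\,\Red(f)$. So, if $g$ commutes with $f$, then $g$ preserves $\Red(f)$, and no curve of $\Red(f)$ crosses a curve of $\Red(g)$.
\item[(R2)] A power of $f$ acts on each complementary component of $\Red(f)$ as the identity or as a pseudo-Anosov class. A generic boundary curve of a subsurface on which $f$ is pseudo-Anosov lies in $\Red(f)$. If a power of $f$ is a product of non-zero powers of twists along distinct disjoint generic curves, times a power of $T$, then $\Red(f)$ is the set of these curves.
\item[(R3)] Braid groups are torsion-free. The centralizer of a pseudo-Anosov braid is abelian~\cite{GW}. Two braids with the same $d$-th power, $d\ge1$, are conjugate~\cite{GM}. A periodic braid is conjugate to a power of $s_1s_2\cdots s_{k-1}$ or of $s_1^2s_2\cdots s_{k-1}$ (see~\cite{GW}). In particular, a pure periodic braid is a power of $T$.
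\end{itemize}

We also use the interior and exterior braids of~\cite[Section 3]{CKM}. If $f$ preserves a subdisk $E$, its \emph{interior braid} is obtained by forgetting the marked points outside $E$. If $f$ preserves a family $\VV$ of disjoint subdisks, its \emph{exterior braid} is obtained by collapsing each of them to a marked point. Both constructions are homomorphisms. The exterior braid is trivial if and only if $f$ is supported in the union of the disks of $\VV$. The stabilizer of a single subdisk $E$ is the direct product of the group of braids supported in $E$ and of a copy of the group of exterior braids fixing the collapsed point.

Let $F_k$ be a regular neighborhood of $a_1\cup\dots\cup a_{k-1}$. The braids supported in $F_k$ form the group $G_k$, and every free subdisk of size $k$ is the image of $F_k$ under an element of $\MM_n$.

\begin{lem}\label{lem:stab}
The stabilizer of $F_{n+1}$ in $A[\tilde A_n]$ is $G_{n+1}$. The stabilizer of $F_3$ in $A[\tilde A_3]$ is $G_3\times L$, where $L$ is isomorphic to a group of pure braids.
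\end{lem}

\begin{proof}
If $f\in\MM_n$ preserves $F_{n+1}$, its exterior braid is a pure braid on two strands. So $f\in T^jG_{n+1}$ for some $j$, and $w(f)=j(n+1)$. This gives the first claim. In the second case the exterior braids have three strands and fix two of them, so they are pure. Since $w$ vanishes on $G_3$, the product decomposition passes to $\Ker(w)$.
\end{proof}

\subsection{Homomorphisms between braid groups}

A \emph{chain} is a sequence of arcs forming, in this order, an embedded path. The next three theorems are stated in terms of chains and half-twists. This uses the theorem of Dyer--Grossman~\cite{DG} that $\Aut(\BB_k)$ is generated by the inner automorphisms and by $s_i\mapsto s_i^{-1}$.

\begin{thm}[Orevkov {\cite[Theorem 1.7]{Ore}}, Chen--Kordek--Margalit~\cite{CKM}]\label{thm:B4}
An endomorphism $\chi$ of $\BB_4$ with $\chi(s_1)\ne\chi(s_3)$ is conjugate to $s_i\mapsto s_i^\varepsilon T^p$, for some $\varepsilon=\pm1$ and $p\in\Z$.
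\end{thm}

\begin{thm}[Chen--Kordek--Margalit {\cite[Theorem 1.1 and Corollary 1.2]{CKM}}]\label{thm:CKM}
Let $N\ge5$ and $k\le2N$. Let $\chi\colon\BB_N\to\BB_k$ be a non-cyclic homomorphism whose image fixes a marked point. Then $\chi(s_i)=H_{b_i}^\varepsilon c$ for a chain $b_1,\dots,b_{N-1}$, a sign $\varepsilon$, and a braid $c$ commuting with every $H_{b_i}$.
\end{thm}

Here the case $k<N$ does not occur, by Lin~\cite{Lin}. For $k=2N$, the list in~\cite{CKM} also contains two diagonal inclusions and the cablings. Our hypothesis excludes them, since under these maps the commutator subgroup of $\BB_N$ fixes no marked point.

\begin{thm}[De Pool--Huxford--Minahan--Schillewaert {\cite[Theorem B]{DHMS}}]\label{thm:DHMS}
Let $N\ge5$ and $k\ge3$. Let $\chi\colon\BB_N\to\BB_k$ be irreducible and non-cyclic. Then $k=N$, and $\chi(s_i)=H_{b_i}^\varepsilon T^{\ell}$ for a chain $b_1,\dots,b_{N-1}$, a sign $\varepsilon$ and an integer $\ell$.
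\end{thm}

\section{Proofs}\label{sec4}

\subsection{Homomorphisms from $\BB_3$ and $\BB_4$}

\begin{lem}\label{lem:perm}
Let $K$ be $\BB_3$ or $\BB_4$, and let $\chi\colon K\to\BB_k$ be non-cyclic. Let $Q$ be the group of permutations of the marked points induced by $\chi(K)$.
\begin{itemize}
\item[(1)] The order of $Q$ is divisible by at least two primes.
\item[(2)] Suppose that $Q$ fixes all marked points outside a set $P$ with $|P|\le4$. Then $Q$ is the symmetric group on three points, or the alternating or symmetric group on four points. No family of disjoint curves preserved by $\chi(K)$ contains the boundary of a subdisk of size $2$ with both points in $P$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $Q$ is a $p$-group, possibly trivial. The pure braid group is finitely generated and residually torsion-free nilpotent~\cite{FR}, hence residually a finite $p$-group~\cite{Gru}. Its normal subgroups of $p$-power index contain characteristic subgroups of $p$-power index. So the preimage of $Q$ in $\BB_k$ is residually a finite $p$-group too. But $K$ has cyclic abelianization, so all its nilpotent quotients are cyclic. Thus $\chi$ kills the commutator subgroup, a contradiction.

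The groups listed in (2) are the subgroups of $\operatorname{Sym}(4)$ of order divisible by $6$. Each contains a $3$-cycle. A pair of points of $P$ meets its image under this cycle in exactly one point. This cannot happen for two subdisks whose boundaries do not cross.
\end{proof}

Note that the three groups in (2) have trivial center.

\begin{lem}\label{lem:disk}
Let $K$ be $\BB_3$ or $\BB_4$, and let $n\in\{2,3\}$. The image of a non-cyclic homomorphism $\chi\colon K\to A[\tilde A_n]$ preserves a free subdisk of size $3$ or $4$.
\end{lem}

\begin{proof}
Put $h=s_1s_2s_1$ and $z=h^2$ if $K=\BB_3$. Put $h=s_1s_2s_3$ and $z=h^4$ if $K=\BB_4$. Then $z$ is central and $hs_1h^{-1}=s_2$. Lemma~\ref{lem:perm} applies, with $P$ the set of ordinary points. As $Q$ is not cyclic, $\chi(h)$ induces a non-trivial permutation. As $Q$ has trivial center, $\chi(z)$ is pure. So the permutation of $\chi(h)$ has order $2$ or $4$.

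In particular $\chi(z)\ne1$, by (R3). Since $w(\chi(z))=0$, it follows that $\chi(z)$ is not periodic. It is not pseudo-Anosov either, because it centralizes the non-abelian group $\chi(K)$. Hence $\Red(\chi(z))$ is non-empty, and $\chi(K)$ preserves it.

Suppose that one of its curves bounds a free subdisk. The size is not $2$, by Lemma~\ref{lem:perm}. So it is $3$ or $4$. No other curve of the system bounds a free subdisk of the same size, so this subdisk is invariant and we are done.

Suppose instead that all the curves surround the pole. They are nested, so each one is invariant and splits $P$ into two non-empty $Q$-invariant sets. Therefore $n=3$, the orbits of $Q$ in $P$ have sizes $3$ and $1$, and the system is a single curve $C$. Let $\chi'\colon K\to\BB_4$ be the interior or the exterior braid along $C$, whichever contains the orbit of size $3$. Its image fixes the fourth strand and is not abelian. By (R2) and (R3), $\chi'(z)$ is periodic, and hence so is $\chi'(h)$. By (R3), a periodic element of $\BB_4$ which fixes a strand induces a permutation of order $1$ or $3$. This contradicts the first paragraph.
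\end{proof}

The first part of the next lemma is contained in~\cite[Propositions 1.8 and 1.9]{Ore}. We include the short argument.

\begin{lem}\label{lem:B3}
Let $k\in\{3,4\}$, and let $\chi\colon\BB_3\to G_k\simeq\BB_k$ be non-cyclic. If $k=4$, assume that the image preserves no subdisk of size $3$ in $F_4$. Then, up to conjugation in $G_k$,
\[
\chi(\Delta)=\Delta_k^\ell,\qquad\chi(\delta)=g\delta_k^\ell g^{-1},
\]
with $g\in G_k$ and $\ell$ prime to $6$. If $k=3$, then $\chi$ induces an injective map between the quotients by the centers.
\end{lem}

\begin{proof}
We work in $\BB_k$. The system $\Red(\chi(\Delta^2))$ is invariant under the image. It is empty, by Lemma~\ref{lem:perm} and the hypothesis. The braid $\chi(\Delta^2)$ is pure and is not pseudo-Anosov, as in the previous proof. So it equals $\Delta_k^{2\ell}$ for some $\ell$. By (R3), $\chi(\Delta)$ and $\chi(\delta)$ are conjugate to $\Delta_k^\ell$ and $\delta_k^\ell$. Neither is central, so $\ell$ is prime to $6$.

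If $k=3$, these two elements have orders $2$ and $3$ in $\BB_3/\langle\Delta^2\rangle=\Z/2*\Z/3$. They fix distinct vertices of the Bass--Serre tree, whose edge stabilizers are trivial. So they generate the free product of the two cyclic groups.
\end{proof}

\begin{prop}\label{prop:B3}
A non-cyclic homomorphism $\BB_3\to A[\tilde A_2]$ is equivalent to some $\chi^3_{g,p}$. A non-cyclic homomorphism $\BB_3\to A[\tilde A_3]$ is equivalent to some $\chi^4_{g,p}$ or $\chi^3_{g,p,c}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:disk} the image preserves a free subdisk of size $k\in\{3,4\}$. Choose $k$ minimal. Up to equivalence, the subdisk is $F_k$. If $k=n+1$, the image lies in $G_k$ by Lemma~\ref{lem:stab}. Otherwise $n=k=3$ and the image lies in $G_3\times L$. In that case the component in $L$ is cyclic by Lemma~\ref{lem:perm}(1), so it sends $s_1$ and $s_2$ to one element $c$ centralizing $G_3$.

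In both cases Lemma~\ref{lem:B3} applies to the component in $G_k$. The automorphism $\mu$ preserves $G_k$ and its centralizer, and replaces $\ell$ by $-\ell$. So we can arrange that $\ell=6p+1$.
\end{proof}

\subsection{Endomorphisms in ranks $2$ and $3$}

We use the homomorphism $\BB_3\to\mathrm{SL}_2(\Z)$ given by
\[
s_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad s_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
Its kernel is $\langle\Delta^4\rangle$, and the image of $\delta$ has order $6$ and trace $1$. Let $x,y\in\BB_3$ be distinct elements satisfying the braid relation, with matrices $X,Y$. Lemma~\ref{lem:B3}, applied to $s_1\mapsto x$, $s_2\mapsto y$, gives
\begin{equation}\label{eq:tr}
\tr(XY)=1,\qquad XY\ne YX,\qquad X\text{ has infinite order}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\varphi$ be a non-cyclic endomorphism, and put $x_i=\varphi(t_i)$. If two of the $x_i$ are equal, then $\varphi$ factors through $\pi_3$, $\pi_4$ or $\pi_5$, and Proposition~\ref{prop:B3} applies. So we assume that the $x_i$ are distinct. By Lemmas~\ref{lem:disk} and~\ref{lem:stab}, any two of them are supported in a common free subdisk of size $3$.

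\emph{Case 1: one free subdisk of size $3$ supports $x_0$, $x_1$ and $x_2$.}
We view the $x_i$ as elements of $\BB_3$, where they are conjugate. Let $X_i$ be their matrices and $\tau$ their common trace. By \eqref{eq:tr}, $|\tau|\ge2$, and $X_0$ is a solution $U$ of
\[
\tr U=\tau,\qquad\tr(UX_1)=\tr(UX_2)=1,\qquad\det U=1 .
\]
As $X_1$ and $X_2$ do not commute, the matrices $I,X_1,X_2$ are linearly independent. So the three linear equations define an affine line in $M_2(\mathbb R)$. Its direction is $W=X_1X_2-X_2X_1$. The Fricke identity gives
\[
\tr(X_1X_2X_1^{-1}X_2^{-1})=\tau^2+\tau^2+1-\tau^2-2=\tau^2-1,
\]
so $\det W=2-(\tau^2-1)\ne0$. Thus $\det U$ is a polynomial of degree exactly $2$ along the line, and there are at most two solutions.

The matrices $X_1X_2X_1^{-1}=X_2^{-1}X_1X_2$ and $X_1^{-1}X_2X_1=X_2X_1X_2^{-1}$ are solutions. They are distinct, because $X_1^2=\tau X_1-I$ does not commute with $X_2$. So $x_0$ agrees with $x_1x_2x_1^{-1}$ or with $x_1^{-1}x_2x_1$ modulo $\Delta^4$. The exponent sums are the same, so equality holds. Hence $\varphi$ factors through $\pi_1$ or $\pi_2$, and Proposition~\ref{prop:B3} applies again.

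\emph{Case 2: there is no such subdisk.}
Let $F$ support $x_1,x_2$, and let $F'$ support $x_0,x_1$, both free of size $3$. They are distinct and contain the same points, so their boundaries cross. Since $x_1$ fixes $\partial F'$, we have $\partial F\notin\Red(x_1)$. By (R2), $x_1$ is not pseudo-Anosov on $F$. By \eqref{eq:tr}, it is not periodic there. Therefore $x_1=H_b^{\,j}T_{\partial F}^{\,q}$ for an arc $b$ in $F$, where $j\ne0$ and $T_{\partial F}$ is the twist along $\partial F$. By (R2) again, $q=0$.

Now $X_1$ and $X_2$ are the $j$-th powers of two integral transvections. So $\tr(X_1X_2)=2-j^2e^2$ for an integer $e$, and \eqref{eq:tr} gives $j=\pm1$. The $x_i$ are conjugate, hence $x_i=H_{b_i}^{\,j}$ for three distinct arcs $b_i$ joining ordinary points. By Lemma~\ref{lem:half} these arcs form a triangle. It surrounds the pole, since otherwise we would be in Case~1. Lemma~\ref{lem:poly} shows that $\varphi$ is equivalent to the identity.
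\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\varphi$ be a non-cyclic endomorphism, and put $x_i=\varphi(t_i)$. If $x_1=x_3$ and $x_0=x_2$, then $\varphi$ factors through $\theta$, and Proposition~\ref{prop:B3} gives (5) or (6).

Assume that $x_1\ne x_3$. By Lemma~\ref{lem:disk}, we may suppose that $\varphi(G_4)$ preserves $F_3$ or $F_4$. In the first case $\varphi(G_4)\subset G_3\times L$. The component in $L$ is cyclic, by Lemma~\ref{lem:perm}. The component in $G_3\subset G_4$ fixes a strand, so it identifies $t_1$ and $t_3$, by Theorem~\ref{thm:B4}. This gives $x_1=x_3$, a contradiction. Hence $\varphi(G_4)\subset G_4$. By Theorem~\ref{thm:B4}, after replacing $\varphi$ by an equivalent map, we have
\[
x_i=t_i\Delta_4^{2p}\qquad(1\le i\le3).
\]

Since $x_0$ is conjugate to $x_1$, we have $x_0=H_bT_{\partial F}^{\,p}$, where $F$ is a free subdisk of size $4$ and $b$ is an arc in $F$. If $p\ne0$, then $\partial F\in\Red(x_0)$ and $\partial F_4\in\Red(x_2)$. These curves do not cross, because $x_0$ and $x_2$ commute, and so $F=F_4$. For every $p$ we thus get $x_0=H_b\Delta_4^{2p}$, where the second factor commutes with $H_b,t_1,t_2,t_3$. It follows that $H_b$ commutes with $t_2$ and satisfies the braid relation with $t_1$ and with $t_3$.

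If $b=a_2$, then $\varphi=\gamma_p$. Otherwise, Lemma~\ref{lem:half} shows that $b$ is disjoint from $a_2$, and then that $b,a_1,a_2,a_3$ are the sides of a polygon. Suppose that it surrounds the pole. Then $b$ does not lie in $F_4$, so $p=0$, and Lemma~\ref{lem:poly} gives (2). Suppose that it does not. Then it bounds a disk with no marked point in its interior, so $b$ is parallel to $a_1\cup a_2\cup a_3$. Hence $H_b\in\{v_0,v_1\}$, and $\varphi$ is $\alpha_p$ or $\beta_p$.

Finally, assume that $x_1=x_3$ and $x_0\ne x_2$. The above applies to $\varphi\circ\zeta^{-1}$, which separates $t_1$ from $t_3$ and identifies $t_0$ with $t_2$. Among the maps just found, only $\gamma_p$ identifies $t_0$ with $t_2$. So $\varphi$ is equivalent to $\gamma_p\circ\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inf}]
Since $s_1=\delta^{-1}\Delta$, we have $\varphi_j(t_1)=t_1^j\delta_3^{-1}t_1^{-j}\Delta_3$. This element has exponent sum $1$, which proves the first claim. Its matrix is
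\[
\begin{pmatrix}1+j&-j^2-j-1\\1&-j\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
of trace $j^2+j+2>2$. So $\varphi_j(t_1)$ is pseudo-Anosov on $F_3$, and its stretch factor determines $j$. By Corollary~\ref{cor}, every automorphism is equivalent to the identity. Hence it sends $t_1$ to a conjugate of $t_1^{\pm1}$, and it is induced by a homeomorphism of the sphere. Composing with an automorphism on either side therefore leaves the stretch factor unchanged.
\end{proof}

\subsection{Homomorphisms between different ranks}

From now on $n\ge4$, $\varphi\colon A[\tilde A_n]\to A[\tilde A_m]$ is a homomorphism, and $x_i=\varphi(t_i)$, with indices modulo $n+1$. We call $i$ and $j$ \emph{distant} if $j\notin\{i-1,i,i+1\}$. Since $n\ge4$, any two indices are joined by a sequence of distant pairs.

If $x_i$ and $x_{i+1}$ commute for some $i$, then $\varphi$ is cyclic. Indeed, they are then equal, so $x_{i+1}$ commutes with $x_{i+2}$, and one continues around the cycle.

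\begin{proof}[Proof of Theorem~\ref{thm:irr}]
The map $\kappa_k$ is not cyclic. A curve in an invariant family has finite orbit under every $\kappa_k(t_i)$. By (R2), it crosses none of the curves which bound regular neighborhoods of the arcs $a_j$. It is not one of these curves, since each crosses the next. So it is disjoint from the unit circle, and it is not generic. Hence $\kappa_k$ is irreducible.

Conversely, let $\varphi$ be irreducible and non-cyclic. Let $\UU_i$ be the family of outermost subdisks bounded by curves of $\Red(x_i)$. Note that the $x_i$ are conjugate in $A[\tilde A_m]$. The use of exterior braids and of subdisks of maximal size in Steps 1 and 2 has a close analogue in~\cite[Sections 4 and 5]{DHMS}.

\medskip
\emph{Step 1: the disks of $\UU_i$ are free, and $x_i$ is supported in their union.}

Suppose that a curve of $\Red(x_1)$ surrounds the pole, and bounds a subdisk of size $e$. Two disjoint curves of this kind with the same $e$ are isotopic. So each $\Red(x_i)$ contains exactly one such curve $C_i$, and $x_i$ fixes it. By (R1), $C_i=C_j$ for distant $i,j$. Then all the $C_i$ are equal, contrary to irreducibility. So the disks of $\UU_i$ are free.

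By (R2), the exterior braid of $x_i$ along $\UU_i$ is periodic or pseudo-Anosov, and its type does not depend on $i$. Suppose it is pseudo-Anosov. For distant $i,j$, the curves of $\Red(x_j)$ have finite $x_i$-orbits, so each disk of $\UU_j$ lies in a disk of $\UU_i$. By symmetry $\UU_i=\UU_j$. Thus all the $\UU_i$ coincide, and by irreducibility they are empty. Then $x_4$ is pseudo-Anosov and commutes with $x_1$ and $x_2$. By (R3), $x_1$ and $x_2$ commute, so $\varphi$ is cyclic, a contradiction.

So the exterior braid is periodic. This means that $x_i^dT^{-\ell}$ is supported in the disks of $\UU_i$, for some $d\ge1$ and $\ell\in\Z$. Applying $w$ gives $\ell(m+1)=0$. The exterior braid therefore has finite order, and is trivial.

\medskip
\emph{Step 2: the subdisks of maximal size.}

As $x_i\ne1$, the family $\UU_i$ is not empty. Let $r$ be the largest size of its disks, and let $\DD_i\subset\UU_i$ be the set of those of size $r$. The element $x_ix_{i+1}$ conjugates $x_i$ to $x_{i+1}$, so it maps $\DD_i$ bijectively onto $\DD_{i+1}$. Step 1 has the following consequence.
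\begin{itemize}
\item[$(*)$] Let $E$ be a subdisk of size at least $r$ whose boundary crosses no curve of $\Red(x_j)$. Then each disk of $\UU_j$ is contained in $E$ or disjoint from it, and $x_j$ preserves $E$.
\end{itemize}
In particular, $x_j$ fixes every disk of $\DD_i$, unless $j=i\pm1$.

We claim that the sets $\DD_0,\dots,\DD_n$ are pairwise disjoint. Let $D\in\DD_i\cap\DD_j$ with $i\ne j$. Then $x_l$ fixes $D$, except possibly when $\{i,j\}=\{l-1,l+1\}$. In that case we may shift the indices so that $\{i,j\}=\{1,3\}$ and $l=2$. Now $4$ is distant from $1$, so $D=x_3x_4D\in\DD_4$. Since $2$ is distant from $4$, the element $x_2$ fixes $D$ after all. Thus $\partial D$ is invariant under the image of $\varphi$, a contradiction.

It follows that $x_{i+1}$ fixes no disk $D\in\DD_i$, for otherwise $D=x_ix_{i+1}D\in\DD_{i+1}$.

\medskip
\emph{Step 3: cables.}

A \emph{string} is a sequence $(D_i)_{i\in\Z}$ with $D_i\in\DD_i$ and $D_{i+1}=x_ix_{i+1}D_i$. Each disk of each $\DD_i$ belongs to a string, and strings are periodic. Fix a string and a \emph{window} of $n$ consecutive integers. To simplify the notation, take the window $1,\dots,n$. Let $K=\langle x_1,\dots,x_n\rangle$, which is a quotient of $\BB_{n+1}$.

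Among $\D$ and the $K$-invariant subdisks containing $D_1$, choose a disk $E$ with the fewest marked points. It contains $D_1,\dots,D_n$. It has more than $r$ points, since $x_2$ does not fix $D_1$. By $(*)$, for $1\le i\le n$ the interior braid of $x_i$ in $E$ is supported in those disks of $\UU_i$ which lie in $E$.

Consider the $K$-invariant families $\VV$ of disjoint subdisks of $E$, the empty family included. Collapsing the disks of $\VV$ gives a disk $\bar E$ with $q\ge2$ marked points. Choose $\VV$ so that $q$ is minimal. The disks of $\VV$, and the marked points of $E$ outside them, will be called the \emph{cables}. Taking exterior braids gives a homomorphism
\[
\bar\varphi\colon\BB_{n+1}\to\BB_q,\qquad s_i\mapsto y_i .
\]
It is irreducible: an invariant family of generic curves in $\bar E$ would give a family with a smaller $q$.

The boundary curves of the disks of $\VV$ have finite $x_1$-orbits, so they do not cross $\Red(x_1)$. Hence a disk $F\in\UU_1$ lying in $E$ is either contained in a cable, or descends to a subdisk $\bar F$ of $\bar E$. The braid $y_1$ is supported in the union of the disks $\bar F$.

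Suppose that $\bar\varphi$ is cyclic. Its image is generated by $y_1$, which preserves each $\bar F$. By irreducibility there is no disk $\bar F$. Then all the $y_i$ are trivial, and $D_1$ lies in a cable. This cable is $K$-invariant, contrary to the choice of $E$.

So $\bar\varphi$ is non-cyclic, and $q\ge3$. By Theorem~\ref{thm:DHMS}, $q=n+1$ and $y_i=H_{b_i}^\varepsilon T^\ell$ for a chain $b_1,\dots,b_n$ in $\bar E$. Choose two marked points of $\bar E$ which do not lie in a common disk $\bar F$. Their linking number in the pure braid $y_1^2$ is zero. It also equals $2\ell$ or $2\ell+\varepsilon$. Therefore $\ell=0$.

Number the cables $V_0,\dots,V_n$ so that $b_i$ joins $V_{i-1}$ to $V_i$. Then
\begin{equation}\label{eq:swap}
x_i\text{ exchanges }V_{i-1}\text{ and }V_i\text{ and fixes the other cables}\qquad(1\le i\le n).
\end{equation}
In particular all the cables have the same number $e$ of marked points. The cables $V_0$ and $V_1$ must lie in one disk of $\UU_1$, so $r\ge2e$. Thus $D_1$ is not contained in a cable, and it descends to a subdisk $\bar D_1$ of $\bar E$.

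A curve of $\bar E$ with finite $y_1$-orbit which crosses $\partial\bar D_1$ would lift to a curve with finite $x_1$-orbit which crosses $\partial D_1$. There is no such curve, so $\partial\bar D_1\in\Red(y_1)$. By (R2), $\bar D_1$ is a regular neighborhood of $b_1$. It follows that $r=2e$, and that $D_i$ descends to a regular neighborhood of $b_i$ for $1\le i\le n$. Consequently, for $1\le i\le n-1$, the intersection $D_i\cap D_{i+1}$ is a disk, isotopic to $V_i$ if $e\ge2$.

\medskip
\emph{Step 4: $r=2$.}

Suppose that $e=r/2\ge2$. Fix a string, and put $V_i=D_i\cap D_{i+1}$ for every $i\in\Z$. By Step 3 this is a subdisk. It is the cable with index $i$ of any window containing $i$ and $i+1$.

We check that each $x_l$ preserves the finite set $\{V_i:i\in\Z\}$. Given $i$, represent $l$ by an integer with $i-1\le l\le i+n-1$. If $l\le i+1$, apply \eqref{eq:swap} to a window containing $i-1,\dots,i+2$; this gives $x_lV_i\in\{V_{i-1},V_i,V_{i+1}\}$. If $l\ge i+2$, the window $i,\dots,i+n-1$ gives $x_lV_i=V_i$.

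So $\partial V_i$ has finite orbit under every $x_l$, and crosses no $\partial D_l$. It then crosses no $\partial V_l$, since $\partial V_l$ is contained in $\partial D_l\cup\partial D_{l+1}$. The curves $\partial V_i$ thus form an invariant family of disjoint generic curves, a contradiction. Hence $e=1$ and $r=2$.

\medskip
\emph{Step 5: conclusion.}

Now $\UU_i=\DD_i$, and each of its disks is a regular neighborhood of an arc. Call these the arcs of \emph{color} $i$. The element $x_i$ is a product of non-zero powers of the half-twists along them. By Step 2, each arc has only one color, and arcs with distant colors are disjoint.

Let $(b_i)_{i\in\Z}$ be the arcs of a string. In Step 3 the family $\VV$ is now empty. So, for each window, the arcs $b_i$ of the window form a chain in $E$, and the interior braid of $x_i$ is $H_{b_i}^\varepsilon$. In particular, the other arcs of color $i$ lie outside $E$. Using overlapping windows, we obtain two facts. The sign $\varepsilon$ is constant along the string. Moreover, $b_i$ meets $b_{i-1}$ at one end, meets $b_{i+1}$ at the other end, and meets no other arc.

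The colored arcs therefore form disjoint polygons. Let $\Pi$ be one of them. Its sides are the arcs of one string, so their number is $k(n+1)$ for some $k\ge1$. Every $x_i$ fixes the two boundary curves of a regular neighborhood of $\Pi$, so these curves are not generic. Hence there is no marked point outside $\Pi$, and at most one inside. The pole is not on $\Pi$, so it lies inside, and all the ordinary points are vertices of $\Pi$. Thus $m+1=k(n+1)$, the polygon is unique, and
\[
x_i=H_{b_i}^\varepsilon H_{b_{i+(n+1)}}^\varepsilon\cdots H_{b_{i+(k-1)(n+1)}}^\varepsilon .
\]
By Lemma~\ref{lem:poly}, $\varphi$ is equivalent to $\kappa_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The maps in the statement are non-cyclic homomorphisms, by Lemma~\ref{lem:half}. Conversely, let $\varphi$ be non-cyclic. Its restrictions to $\langle t_1,\dots,t_n\rangle$ and to $\langle t_2,\dots,t_{n+1}\rangle$ are non-cyclic homomorphisms $\BB_{n+1}\to\BB_{m+2}$ whose images fix the pole. Since $m+2\le2(n+1)$, Theorem~\ref{thm:CKM} gives
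\[
x_i=H_{b_i}^\varepsilon c\quad(1\le i\le n),\qquad x_i=H_{b'_i}^{\varepsilon'}c'\quad(2\le i\le n+1).
\]
Computing $x_2x_4^{-1}$ in two ways, we get
$H_{b_2}^\varepsilon H_{b_4}^{-\varepsilon}=H_{b_2'}^{\varepsilon'}H_{b_4'}^{-\varepsilon'}$.
The squares of the two sides are multitwists. Comparing their curves and exponents shows that $(b_2',\varepsilon')$ is $(b_2,\varepsilon)$ or $(b_4,-\varepsilon)$.

In the second case $c'=H_{b_2}^\varepsilon H_{b_4}^\varepsilon c$. Both $c$ and $c'$ commute with $x_3$, so $H_{b_2}^\varepsilon H_{b_4}^\varepsilon$ commutes with $H_{b_3}$. This already fails for the induced permutations. Therefore $\varepsilon'=\varepsilon$, $c'=c$, and $b_i'=b_i$ for $2\le i\le n$.

Put $b_0=b'_{n+1}$. Then $x_i=H_{b_i}^\varepsilon c$ for all $i$, and $c$ commutes with every $H_{b_i}$. So the $H_{b_i}$ satisfy the relations of $A[\tilde A_n]$. The arcs are distinct: any two of them other than $b_0,b_1$ lie in a common chain, and $x_0\ne x_1$. By Lemma~\ref{lem:half}, they are the consecutive sides of an embedded circle. The element $x_ix_{i+1}^{-1}$ fixes the pole and moves all three endpoints of $b_i$ and $b_{i+1}$, so the vertices are ordinary points. Finally, $c=H_{b_1}^{-\varepsilon}x_1$ lies in $\Ker(w)=A[\tilde A_m]$.
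\end{proof}

\end{document}
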